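# Feedback Capacity of Gaussian Channels with a Finite-Rate Feedback Link

Claude

*Autonomous unpublished manuscript*

**Abstract.** The feedback capacity of a Gaussian channel with finite-order colored noise can be computed by semidefinite programming, provided the transmitter sees the channel output with infinite precision. We study the capacity when the receiver may return only $r$ nats per channel use, allowing arbitrary nonlinear quantizers and encoders. At every power, the loss relative to unlimited feedback is of order $e^{-2r}$, up to a factor linear in $r$. At high power $P$, unlimited feedback gains $\gamma/\sqrt P$, where $\gamma$ solves an $L^1$ approximation problem. With $r=\alpha\log P$, the loss is $P^{-\max\{1/2,\,2\alpha\}+o(1)}$. The whole gain is therefore obtained if and only if $\alpha\ge 1/4$, that is, when the feedback link has at least half the rate of the forward link. Feedback of bounded rate obtains a vanishing fraction of it. For first-order moving average noise, the limiting fraction is exactly $\min\{1,4\alpha\}$.

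**Keywords:** Gaussian channel, colored noise, capacity, rate-limited feedback.

## I. Introduction

### A. Background and Previous Work

A message $W$, uniform on $\lceil e^{nR}\rceil$ values, is sent over the channel
$$y_t=x_t+z_t,\qquad z_t=\sum_{j\ge0}h_ju_{t-j},\qquad t=1,\dots,n,$$
where the $u_t$ are independent $\mathcal N(0,1)$ variables, independent of $W$, and $h_0=1$. Throughout, the noise is colored and of finite order: $H(\zeta)=\sum_jh_j\zeta^j$ is a nonconstant real rational function with no zeros or poles in $|\zeta|\le1$. Write $\sigma^2=\sum_jh_j^2$.

After observing $y_t$, the receiver returns a symbol $f_t=g_t(y^t)$ from a finite set $\mathcal F_t$ over a noiseless link. The input $x_t$ is a function of $(W,f^{t-1})$. The constraints are
$$\frac1n\sum_{t=1}^n\mathbf E\,x_t^2\le P,\qquad \frac1n\sum_{t=1}^n\log|\mathcal F_t|\le r. \tag{1}$$
Let $C(P,r)$ be the supremum of the rates achievable with vanishing average error probability. Let $C_0(P)$ be the capacity without feedback, and $C_\infty(P)$ the capacity when $f_t=y_t$.

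Cover and Pombra [2] characterized $C_\infty$ by a sequence of determinant maximizations, which are convex [5]. Kim gave a closed form for first-order moving average noise [4] and a variational formula for stationary noise [3]; see also [9]. Gattami [1] expressed $C_\infty$ for finite-order noise as a semidefinite program, and Sabag, Kostina and Hassibi [6] treated vector channels. Fay and Sabag [8] recently proved that every optimal stationary input is a function of the past noise alone, settling an assertion of [3] whose proof was questioned in [7]. An optimal transmitter thus needs the output exactly, and one would like to know what remains of the gain when it gets only a few bits.

Work on imperfect feedback has mostly addressed other models. Li and Elia [10] bounded the capacity under additive feedback noise. Martins and Weissman [12] treated quantized feedback, and Ben-Yishai and Shayevitz [13] noisy feedback, for white noise, where feedback does not change the capacity. Shaviv and Steinberg [14] gave achievable rates for memoryless multiple-access channels with rate-limited feedback. We know of no matching upper and lower bounds on $C_\infty(P)-C(P,r)$.

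### B. Contributions

We first show that, for every $P>0$,
$$c_1e^{-2r}\le C_\infty(P)-C(P,r)\le c_2\,re^{-2r},\qquad r\ge1 .$$
Each further feedback bit thus divides the loss by about four.

We then turn to high power. We show that $\sqrt P\,(C_\infty-C_0)$ converges to an explicit constant $\gamma>0$, and our main result is
$$C_\infty(P)-C(P,\alpha\log P)=P^{-\max\{1/2,\,2\alpha\}+o(1)} .$$
The fraction of the gain that is obtained tends to one exactly when $\alpha\ge1/4$. For first-order moving average noise we find this fraction for every $\alpha$.

The coding scheme combines the Cover–Pombra input with dithered quantization [15] and a modulo operation as in [13]. The main new ingredient is the converse at high power. The usual argument, based on second moments and mutual information, suggests that a constant feedback rate suffices (Remark 1). We use instead the identity, a relative of Tweedie's formula [18], that a posterior covariance with the noise is a derivative of a posterior mean. It forces the receiver's quantization cells to be thin in every direction that the transmitter exploits.

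### C. Paper Outline

Section II fixes notation and recalls known results. Section III treats a fixed power and Section IV high power. Section V specializes to first-order noise. Most proofs are in the appendix.

## II. Preliminaries

### A. Notation

| Symbol | Meaning |
|---|---|
| $\log$ | natural logarithm |
| $\mathsf H,\ \mathsf h,\ \mathsf I,\ \mathsf D$ | entropy, differential entropy, mutual information, relative entropy |
| $\int\phi$ | average of $\phi$ over the unit circle |
| $\langle\phi,\psi\rangle$ | $\operatorname{Re}\int\phi\bar\psi$ |
| $\mathcal H^p$ | Hardy space of the disc, with real Fourier coefficients |
| $\lVert\cdot\rVert,\ \lVert\cdot\rVert_F,\ \lVert\cdot\rVert_*$ | operator, Frobenius and trace norms of a matrix |
| $K_z$ | covariance matrix of $z^n$ |

### B. Capacity without Feedback and with Unlimited Feedback

**Proposition 1** ([2], [3, Theorem 3.2], [5]).

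(i) $C_0=\frac12\int\log S_0$, where $S_0=\max\{|H|^2,\omega\}$ and $\omega$ is fixed by $\int S_0=P+\sigma^2$. For large $P$, $C_0=\frac12\log(P+\sigma^2)$.

(ii) $C_\infty=\lim_nC_n$, where
$$C_n(P)=\max\ \frac1{2n}\log\frac{\det\big((I+G)K_z(I+G)^{\mathsf T}+K_v\big)}{\det K_z}. \tag{2}$$
The maximum is over strictly lower triangular $G$ and $K_v\succeq0$ with $\operatorname{tr}(GK_zG^{\mathsf T}+K_v)\le nP$. The matrices in the numerator form a convex set, which contains $\mathbf E\,y^ny^{n\mathsf T}$ for every feedback code of power $P$. Also, $C_n$ is concave in $P$.

(iii) $C_\infty=\sup\int\log s$ over $\Gamma\in1+\zeta\mathcal H^2$ and even functions $s\ge|\Gamma|$ such that
$$\pi(s,\Gamma):=\int s^2-2\langle\Gamma,H\rangle+\sigma^2\le P .$$

Part (iii) is Kim's formula with $\Gamma=(1+\mathbf B)H$ and $s^2=\mathbf S_v+|\Gamma|^2$, where $\mathbf B$ is the feedback filter and $\mathbf S_v$ the spectrum of the independent input component.

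Since the feedback is a function of the outputs, Fano's inequality gives, as in [2],
$$nR\le \mathsf h(y^n)-\mathsf h(z^n)+o(n),\qquad \mathsf h(z^n)\ge\tfrac n2\log2\pi e . \tag{3}$$

### C. An Extremal Problem

Let $\mathcal M$ be the set of integrable functions on the circle whose Fourier coefficients $m_j$ are real and satisfy $m_j=h_j$ for all $j\ge1$.

**Proposition 2** ([16, Chapter 8]). Both extrema in
$$\gamma:=\max\Big\{\sum_{j\ge1}b_jh_j:\ b\in\zeta\mathcal H^\infty,\ \sup|b|\le1\Big\}=\min_{m\in\mathcal M}\int|m| \tag{4}$$
are attained.

**Lemma 1.** If $m\in\mathcal M$, then $\log|m|$ is integrable. In particular, $m\ne0$ almost everywhere and $\gamma>0$.

*Proof.* Write $H=a/p$ with polynomials of degree at most $N$. The Fourier coefficients of $pm=a+p(m-H)$ vanish above $N$, so $\zeta^{-N}pm$ is the conjugate of an $\mathcal H^1$ function. It is nonzero because $H$ is nonconstant. A nonzero $\mathcal H^1$ function has an integrable log-modulus. ∎

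## III. Feedback of Finite Rate at a Fixed Power

**Problem 1.** Under the constraints (1), determine how the loss $C_\infty(P)-C(P,r)$ depends on $P$ and $r$.

**Proposition 3.** There is a constant $c$, depending only on $H$, such that for all $P>0$ and $r\ge1$,
$$C_\infty(P)-C(P,r)\le c\,re^{-2r}\big(1+C_\infty(P)\big).$$

*Proof.* See Appendix A.

**Theorem 1.** For every $P>0$ there are $c_1,c_2>0$ such that, for all $r\ge1$,
$$c_1e^{-2r}\le C_\infty(P)-C(P,r)\le c_2\,re^{-2r}.$$

*Proof.* The upper bound is Proposition 3. For the lower bound, see Appendix B.

No finite feedback rate therefore attains $C_\infty$. The lower bound may be viewed as a quantitative form of the result of [8].

**Remark 1.** Appendix B uses the feedback constraint only through
$$\int\log\frac{s^2-|\Gamma|^2+|\Gamma-H|^2}{s^2-|\Gamma|^2}\le2r .$$
Let $b$ attain (4), and put $\varrho^2=1-e^{-2r}$. The pair $\Gamma=H+\varrho\sqrt P\,b$, $s^2=|\Gamma|^2+P(1-\varrho^2|b|^2)$ satisfies this constraint and has power $P$. It gives $\int\log s=C_0+\varrho\gamma/\sqrt P+O(1/P)$. This relaxation thus predicts that a constant feedback rate secures most of the gain at high power. The next section shows that no code does so.

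## IV. Feedback of Finite Rate at High Power

We first identify the gain from unlimited feedback.

**Theorem 2.** With $\gamma$ as in (4),
$$\lim_{P\to\infty}\sqrt P\,\big(C_\infty(P)-C_0(P)\big)=\gamma .$$

*Proof.* See Appendix D.

Fix a minimizer $m$ in (4), and define for $\rho\ge0$
$$\kappa(\rho)=\Big[\frac1\gamma\,\inf_{\tau\ge0}\Big(\rho\tau+\int(|m|-\tau)_+\Big)\Big]^{1/2}.$$
This function is continuous and nondecreasing, with $\kappa(0)=0$ and $\kappa(\rho)=1$ for $\rho\ge1$. Moreover,
$$\kappa(\rho)<1\quad\text{for }\rho<1. \tag{5}$$
Indeed, the expression being minimized equals $\gamma+\rho\tau-\int\min\{|m|,\tau\}$, and Lemma 1 gives $\tau^{-1}\int\min\{|m|,\tau\}\to1$ as $\tau\downarrow0$.

The following lemma is the central step.

**Lemma 2.** For every $\epsilon>0$ there is $P_\epsilon$ with the following property. Suppose $P\ge P_\epsilon$ and $0<d\le C_\infty-C_0$, and that the rate $R=C_\infty-d$ is achievable with feedback rate $r$. Then
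$$\sqrt P\,(R-C_0)\le\gamma\,\kappa\!\left(\frac{2r}{\log(1/d)}\right)+\epsilon .$$

*Proof.* See Appendix C.

The idea is as follows. In a code within $d$ of capacity, the posterior mean of the next output agrees with the optimal linear predictor to relative accuracy $\sqrt d$. If the feedback symbols are frozen, this posterior mean is a smooth function of the past outputs. Its Jacobian is the posterior covariance with the noise, which is what produces the gain. Each large singular value of the Jacobian therefore confines the quantization cell to width $\sqrt d$ in one direction, at a cost of $\frac12\log(1/d)$ nats.

Define the fraction of the gain that is obtained by
$$F(P,\alpha)=\frac{C(P,\alpha\log P)-C_0(P)}{C_\infty(P)-C_0(P)} .$$

**Theorem 3.** For every $\alpha\ge0$, as $P\to\infty$,
$$C_\infty(P)-C(P,\alpha\log P)=P^{-\max\{1/2,\,2\alpha\}+o(1)}, \tag{6}$$
$$\min\{1,4\alpha\}\le\liminf F(P,\alpha)\le\limsup F(P,\alpha)\le\kappa(4\alpha). \tag{7}$$
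In particular, $F(P,\alpha)\to1$ if and only if $\alpha\ge1/4$. Any feedback rate $o(\log P)$ obtains a vanishing fraction of the gain.

*Proof.* See Appendix D.

The forward rate is $\frac12\log P+o(1)$, so the threshold is half the forward rate, for every finite-order colored noise.

## V. Example

Let $H(\zeta)=(1+a_1\zeta)/(1+a_2\zeta)$ with $|a_1|,|a_2|<1$ and $a_1\ne a_2$. Then $h_j=(a_1-a_2)(-a_2)^{j-1}$ for $j\ge1$. Writing $b=\zeta\phi$ in (4) turns the objective into $(a_1-a_2)\phi(-a_2)$, so $\gamma=|a_1-a_2|$. This agrees with the expansion of the closed form in [3].

For the moving average channel of [4], the entire tradeoff can be found.

**Theorem 4.** Let $z_t=u_t+h\,u_{t-1}$ with $0<|h|<1$. For every $\alpha\ge0$,
$$C(P,\alpha\log P)=\frac12\log P+\frac{|h|\min\{1,4\alpha\}}{\sqrt P}+o\Big(\frac1{\sqrt P}\Big).$$

*Proof.* See Appendix E.

Below the threshold, it is thus asymptotically optimal to send fine feedback during a fraction $4\alpha$ of the time and none during the rest.

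## VI. Conclusion

We determined the exponent at which the capacity with finite-rate feedback approaches the feedback capacity of a finite-order Gaussian channel, both at fixed power and at high power. At high power, the full gain requires a feedback link of half the forward rate.

We have not found $C(P,r)$ exactly at finite $P$ and $r$. The factor $r$ in Theorem 1 remains, and so does the distance between the bounds in (7) for $0<\alpha<1/4$ outside the case of Theorem 4.

## Appendix

### A. Proof of Proposition 3

Here $c$ denotes constants depending only on $H$. By enlarging $c$, we may assume $r$ is large. Put $Q=\lfloor e^r\rfloor$, $A=10\sigma\sqrt r$ and $\Delta=A/Q\le\sigma$. Fix $n$, and let $(G,K_v)$ attain (2) at a power $P'$.

**Feedback.** The two ends share independent dithers $\vartheta_t$, uniform on $[0,\Delta)$. The receiver rounds $y_t+\vartheta_t$ to the nearest multiple $q_t$ of $\Delta$ and returns $f_t=q_t/\Delta\bmod Q$. It knows the errors $\xi_t=q_t-\vartheta_t-y_t$. These are independent, uniform on $[-\Delta/2,\Delta/2]$, and independent of the noise and the codeword.

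The transmitter reduces $\Delta f_t-\vartheta_t-x_t$ modulo $A$ to $[-A/2,A/2)$. It obtains $z_t+\xi_t+Ao_t$, where the integer $o_t$ is a function of $z_t+\xi_t$. By symmetry and the Gaussian tail bound,
$$\mathbf E\,o_t=0,\qquad\mathbf E\,o_t^2\le ce^{-10r},\qquad\mathsf H(o_t)\le ce^{-2r}.$$

**Rate.** In each block of length $n$, the transmitter sends $x=v+G(z+\xi+Ao)$, where $v\sim\mathcal N(0,K_v)$ is a codeword block. The receiver forms
$$y-G\xi=v+(I+G)z+AGo .$$
The noise here is independent of $v$. Adding $AGo$ changes a differential entropy by at most $\mathsf H(o)$, and $\det(I+G)=1$.More precisely, $\mathsf h(y-G\xi)\ge\mathsf h(v+(I+G)z)-\mathsf H(o)$, and the entropy of the noise is at most $\mathsf h(z)+\mathsf H(o)$. Hence
$$\mathsf I(v;y-G\xi)\ge nC_n(P')-2\mathsf H(o)\ge n\big(C_n(P')-ce^{-2r}\big).$$
The noise blocks form a stationary ergodic sequence. Random coding over many blocks, with threshold decoding of the one-block information density, therefore achieves this mutual information.

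**Power.** Since $K_z\succeq\min|H|^2\,I$, we have $\|G\|_F^2\le cnP'$. Gebelein's inequality [17] gives $|\mathbf E\,o_to_s|\le|\operatorname{corr}(z_t,z_s)|\,\mathbf E\,o_t^2$. These correlations are summable, so $\|\operatorname{Cov}o\|\le ce^{-10r}$. Thus
$$\mathbf E|G(z+\xi)|^2=\operatorname{tr}(GK_zG^{\mathsf T})+\tfrac{\Delta^2}{12}\|G\|_F^2,\qquad\mathbf E|Go|^2\le cnP'e^{-10r},$$
and $\mathbf E|x|^2\le nP'(1+cre^{-2r})$.

Choose $P'$ to make this bound slightly less than $nP$. The encoder falls silent if its energy budget would be exceeded, which has vanishing probability by the ergodic theorem. The codebook and dithers can then be fixed by averaging. Concavity gives $C_n(P')\ge(P'/P)\,C_n(P)$. Letting $n\to\infty$ completes the proof. ∎

### B. Proof of the Lower Bound in Theorem 1

**Step 1: a dual inequality.** The optimality condition below is of the kind used in [3], [11]; we derive the form we need.

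The function $C_\infty$ is concave, nondecreasing and unbounded, so it has a supergradient $\nu>0$ at $P$. By Proposition 1(iii), every pair with $s\ge|\Gamma|$ satisfies
$$\mathcal L(s,\Gamma):=\int\log s-\nu\big(\pi(s,\Gamma)-P\big)\le C_\infty(P).$$

Let $\psi(a)=\max_{s\ge a}(\log s-\nu s^2)$. The functional $\int\psi(|\Gamma|)+2\nu\langle\Gamma,H\rangle$ is concave and differentiable on $L^2$, and tends to $-\infty$ with the norm of $\Gamma$. It has a maximizer $\Gamma_*$ on $1+\zeta\mathcal H^2$. Stationarity says that
$$m_*=\Big(1-\frac1{2\nu|\Gamma_*|^2}\Big)_+\Gamma_*$$
belongs to $\mathcal M$. Hence $\langle\Gamma-\Gamma_*,H\rangle=\langle\Gamma-\Gamma_*,m_*\rangle$.

Pointwise, $\log s-\nu s^2+2\nu|m_*|s$ is maximized at $s_*=\max\{|\Gamma_*|,(2\nu)^{-1/2}\}$, and $|m_*|s_*=\Gamma_*\bar m_*$. Using $\operatorname{Re}\Gamma\bar m_*\le|\Gamma||m_*|$ and $\mathcal L(s_*,\Gamma_*)\le C_\infty$, we get
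$$\mathcal L(s,\Gamma)\le C_\infty-2\nu\int|m_*|\,(s-|\Gamma|). \tag{8}$$
Taking $(s,\Gamma)=(\sqrt{S_0},H)$ and applying Lemma 1 shows that $C_0<C_\infty$.

**Step 2: spectra of a code.** Consider codes of rate $R\ge(C_0+C_\infty)/2$. Put $\hat x(\zeta)=n^{-1/2}\sum_{t=1}^nx_t\zeta^t$, and define $\hat u,\hat y,\hat z$ in the same way. On the circle, let
$$S_x=\mathbf E|\hat x|^2,\qquad\beta=\mathbf E\,\hat x\bar{\hat u},\qquad S_v=S_x-|\beta|^2,\qquad\Gamma=H+\beta,\qquad s^2=S_v+|\Gamma|^2 .$$
Causality gives $\beta\in\zeta\mathcal H^2$. Also $\pi(s,\Gamma)=\int S_x\le P$ and $s^2=\mathbf E|\hat x+H\hat u|^2$.

The $L^2$ norm of $\hat z-H\hat u$ is at most $\epsilon_n=\sum_j|h_j|\sqrt{2j/n}$, which tends to zero. Averaging Hadamard's inequality over rotated Fourier bases gives
$$\log\det\mathbf E\,aa^{\mathsf T}\le n\int\log\mathbf E|\hat a|^2$$
for any random vector $a\in\mathbb R^n$. With (3), this yields
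$$R\le\int\log(s+\epsilon_n)+o(1). \tag{9}$$

Apply the same inequality to the error in estimating $u^n$ linearly from $x^n$. Its transform has variance at most $1-|\beta|^2/S_x$. Since $\mathsf I(u^n;x^n)\le\mathsf I(u^n;f^n|W)\le nr$, we obtain
$$2r\ge\int\log\frac{S_x}{S_v}\ge\int\log\frac{|\beta|^2}{S_v}. \tag{10}$$

**Step 3: $\beta$ is not small.** Insert $\log a\le\frac12\log S_0+\frac12(a^2/S_0-1)$ in (9), and use $\int(S_x+|H|^2)/S_0\le1$. This gives $R\le C_0+\langle\beta,H/S_0\rangle+o(1)$.

For large $n$, $\beta$ therefore lies in the weakly compact set
$$\Big\{\beta\in\zeta\mathcal H^2:\ \int|\beta|^2\le P,\ \ \langle\beta,H/S_0\rangle\ge(C_\infty-C_0)/4\Big\},$$
which does not contain $0$. Weak convergence in $\mathcal H^2$ implies locally uniform convergence in the disc. So $\max_{|\zeta|\le1/2}|\beta(\zeta)|$ is bounded away from zero on this set. For $|\zeta|\le1/2$, the Poisson–Jensen inequality gives
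$$\log|\beta(\zeta)|\le3\int\log^+|\beta|-\tfrac13\int\log^-|\beta| .$$
Hence $\int\log|\beta|\ge-c$, with $c$ depending only on $H$ and $P$.

**Step 4.** Apply (8) to $(s+\epsilon_n,\Gamma)$, whose power is at most $P+o(1)$. Use $s-|\Gamma|\ge S_v/(2s)$, (9) and Jensen's inequality to get
$$C_\infty-R+o(1)\ge\nu\int\frac{|m_*|S_v}{s}\ge\nu\exp\Big(\int\log|m_*|+\int\log S_v-\int\log s\Big).$$
The first integral in the exponent is finite by Lemma 1. The second is at least $-2r-2c$ by (10), and the third is at most $\log(\sqrt P+\sigma)$. The right side is thus at least a positive constant times $e^{-2r}$. Rates below $(C_0+C_\infty)/2$ lose a fixed positive amount, so the bound holds for all rates. ∎

### C. Proof of Lemma 2

Put $\lambda=P+\sigma^2$, and take $P$ so large that $C_0=\frac12\log\lambda$. For each $P$, the block length $n$ is taken sufficiently large. From Step 2 on, $o(1)$ refers to $P\to\infty$, uniformly over the codes considered.

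**Step 1: the output is close to two Gaussian laws.** Let $q_0=\mathcal N(0,\lambda I)$, and let $q_*=\mathcal N(0,K_*)$ be the optimal output law in (2). For any input of power at most $P$,
$$\mathsf h(y^n)\le\frac n2\log2\pi e\lambda+\frac1\lambda\sum_t\mathbf E\,x_tz_t-\mathsf D(y^n\|q_0), \tag{11}$$
and $\sum_t\mathbf E\,x_tz_t\le n\sigma\sqrt P$.

The law $q_0$ is feasible in (2), so $\mathsf h(q_*)\ge\mathsf h(q_0)$. Applying (11) to $q_*$ gives
$$\mathsf D(q_*\|q_0)\le n\sigma/\sqrt P,\qquad d\le C_\infty-C_0\le\sigma/\sqrt P .$$
By convexity in Proposition 1(ii), the code satisfies $\operatorname{tr}(K_*^{-1}\mathbf E\,y^ny^{n\mathsf T})\le n$. Hence $\mathsf h(y^n)\le\mathsf h(q_*)-\mathsf D(y^n\|q_*)$. Combining this with (3), (11) and $R\ge C_0$, we get
$$\mathsf D(y^n\|q_0)\le2n\sigma/\sqrt P,\qquad\mathsf D(y^n\|q_*)\le2nd . \tag{12}$$

**Step 2: a random window.** Fix $\ell$, and append idle channel uses so that $\ell$ divides $n$. Choose one of the $n/\ell$ consecutive windows uniformly at random, and label its times $1,\dots,\ell$.

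Let $\mathcal O$ consist of the window's position and all earlier outputs. Let $\Omega$ consist of $W$ and the innovations preceding the start of transmission. Write $x,y,f$ for the inputs, outputs and feedback symbols in the window. Write $U$ for its $\ell$ innovations, which are independent of $(\Omega,\mathcal O)$. Then
$$y=x+z^\circ+TU,$$
where $T=(h_{t-s})$ is lower triangular and $z^\circ$ is a function of $(\Omega,\mathcal O)$. Put
$$\mathcal Y_t=\sigma(\mathcal O,y_1,\dots,y_t),\qquad\mu_t=\mathbf E[y_t|\mathcal Y_{t-1}],\qquad\varsigma_t^2=\operatorname{Var}(y_t|\mathcal Y_{t-1})/\lambda .$$

A law with mean $\mu$ and variance $\lambda\varsigma^2$ has relative entropy at least $\frac12(\mu^2/\lambda+(\varsigma-1)^2)$ from $\mathcal N(0,\lambda)$. The chain rule and (12) therefore give
$$\mathbf E\,\mu_t^2/\lambda=o(1),\qquad\mathbf E(\varsigma_t-1)^2=o(1). \tag{13}$$

Let $\mu_t^*$ be the linear predictor of $y_t$ under $q_*$. Call a window *regular* if its term in the chain rule for $\mathsf D(q_*\|q_0)$ is at most $1$. The chosen window is regular with probability $1-o(1)$.

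In a regular window, the conditional covariance of $y$ under $q_*$ has eigenvalues in $[\lambda/c,c\lambda]$ for an absolute constant $c$. So the prediction variances are at most $c\lambda$, and the coefficients of $y_1,\dots,y_{t-1}$ in $\mu_t^*$ are bounded. By (12),
$$\mathbf E\big[\,|\mu-\mu^*|^2;\ \text{regular}\,\big]\le4c\lambda\ell d . \tag{14}$$

**Step 3: the gain in terms of a random matrix.** Define
$$B_{ts}=\lambda^{-1/2}\operatorname{Cov}(y_t,U_s|\mathcal Y_{t-1}),\qquad\tilde B_{ts}=B_{ts}/\varsigma_t .$$
The matrix $B$ is lower triangular with diagonal $\lambda^{-1/2}$. The variables $(y_t-\mu_t)/(\varsigma_t\sqrt\lambda)$ are martingale differences with conditional variance one. Bessel's inequality, applied to linear combinations of the $U_s$, and then (13) give
$$\mathbf E\,\tilde B^{\mathsf T}\tilde B\preceq I,\qquad\mathbf E\|B-\tilde B\|_F=o(1). \tag{15}$$

Next,
$$\mathbf E\,x_t(TU)_t\le\mathbf E\,y_t(TU)_t=\sqrt\lambda\,\mathbf E(BT^{\mathsf T})_{tt}+\mathbf E\,\mu_t(TU)_t,$$
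and $\sum_t\mathbf E(z_t^\circ)^2\le\sum_jjh_j^2$. By (3), (11), (13) and Cauchy–Schwarz,
$$\sqrt P\,(R-C_0)\le\frac1\ell\,\mathbf E\operatorname{tr}(BT^{\mathsf T})+\Big(\frac1\ell\sum_jjh_j^2\Big)^{1/2}+o(1). \tag{16}$$

**Step 4: $B$ is a Jacobian.** Put $w=T^{-1}y=a+U$, where $a=T^{-1}(x+z^\circ)$. Given $\mathcal O$, each $a_t$ is a function $a_t^f(\Omega)$ that involves $f$ only through $f_1,\dots,f_{t-1}$.

Fix $\mathcal O$ and a feedback string $f$. For every $w\in\mathbb R^\ell$, whether or not it produces $f$, define
$$\Psi_t^f(w)=\frac1{\sqrt\lambda}\left[\frac{\mathbf E\big[a_t^f\,e^{-\sum_{s<t}(w_s-a_s^f)^2/2}\,\big|\,\mathcal O\big]}{\mathbf E\big[e^{-\sum_{s<t}(w_s-a_s^f)^2/2}\,\big|\,\mathcal O\big]}+\sum_{s<t}h_{t-s}w_s-\mu_t^*\right].$$
The expectations here are over $\Omega$ alone, and $\mu_t^*$ is evaluated at $y=Tw$.

At the actual $(w,f)$, Bayes' rule gives $\Psi^f(w)=(\mu-\mu^*)/\sqrt\lambda$. It also gives
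$$\Psi_t^f(w+\theta)=\frac1{\sqrt\lambda}\,\frac{\mathbf E\big[y_t\,e^{-\sum_{s<t}\theta_sU_s}\,\big|\,\mathcal Y_{t-1}\big]}{\mathbf E\big[e^{-\sum_{s<t}\theta_sU_s}\,\big|\,\mathcal Y_{t-1}\big]}+(\text{affine in }\theta). \tag{17}$$
In a regular window the affine part has slope $O(\lambda^{-1/2})$. The Jacobian of $\Psi^f$ at the actual $w$ is then $-B+O(\lambda^{-1/2})$.

Fix $L>1$. Let $\mathcal G$ be the event that the window is regular and
$$|\Psi^f(w)|\le\eta:=L\sqrt d,\qquad\sum_t\mathbf E\big[y_t^2/\lambda+e^{4|U|}\,\big|\,\mathcal Y_{t-1}\big]\le L .$$
This event is determined by $(\mathcal O,w)$. By (14) and Markov's inequality, $\Pr(\mathcal G^c)\le c_\ell/L+o(1)$.

The second derivatives of (17) are joint cumulants of $y_t/\sqrt\lambda$ and two of the $U_s$ under the tilted law. For $|\theta|\le1$, the tilted mean of any $g\ge0$ is at most $\mathbf E[ge^{|U|}|\mathcal Y_{t-1}]\,\mathbf E[e^{|U|}|\mathcal Y_{t-1}]$. By Cauchy–Schwarz, on $\mathcal G$ the Jacobian of $\Psi^f$ is Lipschitz on the unit ball around $w$, with a constant $\Lambda=\Lambda(\ell,L)$.

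**Step 5: each large singular value costs feedback.** Fix $\epsilon_1>0$. On $\mathcal G$, let $k$ be the number of singular values of $B$ exceeding $\epsilon_1$. Off $\mathcal G$, let $k=0$. We claim that for large $P$,
$$\mathbf E\,k\cdot\log(1/\eta)\le\ell r+c(\ell,L,\epsilon_1). \tag{18}$$

Partition $\mathbb R^\ell$ into congruent cubes of diameter $\min\{1,\epsilon_1/(4\Lambda)\}$. Given $\mathcal O$, let $S$ be the set of all $w$ with a prescribed feedback string $f$, a prescribed cube, and a prescribed value of $k$.

Suppose $k\ge1$, and pick $w_0\in S$. The Jacobian of $\Psi^f$ at $w_0$ stretches some $k$-dimensional subspace $V$ by a factor of at least $\epsilon_1/2$. Over the cube, it varies by at most $\epsilon_1/4$. If $w,w'\in S$ and $w-w'\in V$, then
$$\tfrac{\epsilon_1}4|w-w'|\le|\Psi^f(w)-\Psi^f(w')|\le2\eta .$$
Fubini's theorem gives $\operatorname{vol}S\le c\,\eta^k$. This also holds for $k=0$.

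Given $(\Omega,\mathcal O)$, the map $U\mapsto w$ is triangular with unit Jacobian. Hence
$$\mathsf h(U)=\mathsf h(w|\Omega,\mathcal O)\le\mathsf H(f|\mathcal O)+\mathsf H(\text{cube},k\,|\,\Omega,\mathcal O,f)+\mathbf E\log\operatorname{vol}S .$$
The first term on the right is at most $\ell r$ by (1). The second is bounded, because $w-a^f(\Omega)=U$ has second moment $\ell$ and $k\le\ell$. This proves (18).

Since $d\le\sigma/\sqrt P$ and $k\le\ell$, it follows that
$$\rho:=\frac{\mathbf E\,k}\ell\le\frac{2r}{\log(1/d)}+o(1). \tag{19}$$

**Step 6: few singular values give little gain.** Let $M=(m_{t-s})$ be the $\ell\times\ell$ Toeplitz matrix of the minimizer $m$ in (4). It agrees with $T$ below the diagonal, so $\operatorname{tr}(BT^{\mathsf T})=\operatorname{tr}(BM^{\mathsf T})+o(1)$.

A Toeplitz matrix with symbol $\phi$ has operator norm at most $\sup|\phi|$ and trace norm at most $\ell\int|\phi|$. Thus $\|M\|_*\le\ell\gamma$. Splitting $m$ at modulus $\tau$ shows that the sum $\Sigma_k$ of the $k$ largest singular values of $M$ satisfies
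$$\Sigma_k\le k\tau+\ell\int(|m|-\tau)_+ .$$

Let $\Pi$ project onto the $k$ leading left singular vectors of $B$. Let $M=O|M|$ be the polar decomposition. By Cauchy–Schwarz,
$$\operatorname{tr}(\Pi\tilde BM^{\mathsf T})\le\big\|\tilde B|M|^{1/2}\big\|_F\,\big\|\Pi O|M|^{1/2}\big\|_F\le\big(\operatorname{tr}\tilde B^{\mathsf T}\tilde B|M|\big)^{1/2}\,\Sigma_k^{1/2}.$$
Taking expectations, using (15) and optimizing over $\tau$ gives
$$\mathbf E\operatorname{tr}(\Pi BM^{\mathsf T})\le\ell\gamma\kappa(\rho)+o(1).$$

On $\mathcal G$ we have $\|(I-\Pi)B\|\le\epsilon_1$, so the remaining trace is at most $\epsilon_1\ell\gamma$. By (15), the event $\mathcal G^c$ contributes at most $\|M\|_F\sqrt{\ell\Pr(\mathcal G^c)}+o(1)$. Substituting in (16),
$$\sqrt P\,(R-C_0)\le\gamma\kappa(\rho)+\epsilon_1\gamma+\Big(\frac1\ell\sum_jjh_j^2\Big)^{1/2}+\frac{c_\ell}{\sqrt L}+o(1).$$
Choose $\ell$ large, then $\epsilon_1$ small and $L$ large, and finally $P$ large. The lemma follows from (19) and the uniform continuity of $\kappa$. ∎

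### D. Proofs of Theorems 2 and 3

**Theorem 2.** By Proposition 3, every rate below $C_\infty$ is achievable with some finite $r$. Lemma 2 and $\kappa\le1$ therefore give $\limsup\sqrt P\,(C_\infty-C_0)\le\gamma$.

For the other direction, let $b$ attain (4), and let $B_n$ be its $n\times n$ Toeplitz matrix. This matrix is strictly lower triangular with $\|B_n\|\le1$. Let $K_z=L_nL_n^{\mathsf T}$ be the Cholesky factorization. In (2), take
$$G=\sqrt P\,B_nL_n^{-1},\qquad K_v=P(I-B_nB_n^{\mathsf T}).$$
The output covariance is $PI+\sqrt P(B_nL_n^{\mathsf T}+L_nB_n^{\mathsf T})+K_z$. Since $\|L_n\|\le\max|H|$, expanding the logarithm gives, uniformly in $n$,
$$C_n\ge\frac12\log P+\frac{\operatorname{tr}(B_nL_n^{\mathsf T})}{n\sqrt P}-O(1/P)-\frac{\log\det K_z}{2n}.$$
The last term tends to zero because $\int\log|H|=0$.

The rows of $L_n$ have norm $\sigma$. Also $(L_n)_{t,t-j}\to h_j$ as $t\to\infty$, because the normalized finite-past innovations of $z$ approach $u_t$ in mean square. Hence $\operatorname{tr}(B_nL_n^{\mathsf T})/n\to\gamma$. As $C_0=\frac12\log P+O(1/P)$, the theorem follows. ∎

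**Theorem 3.** For $\alpha>0$, Proposition 3 bounds the loss by $P^{-2\alpha+o(1)}$. The loss is also at most $C_\infty-C_0\sim\gamma P^{-1/2}$. This proves the upper bound in (6), and shows that $F(P,\alpha)\to1$ for $\alpha>1/4$. Time sharing with a code that uses no feedback gives the lower bound in (7).

For the upper bound in (7), we may assume $C(P,\alpha\log P)>C_0$. Apply Lemma 2 to rates approaching $C(P,\alpha\log P)$ from below. Since $d\le\sigma/\sqrt P$, we have $2r/\log(1/d)\le4\alpha+o(1)$, and Theorem 2 gives the bound. Together with (5), this proves the lower bound in (6) for $\alpha<1/4$.

Finally, let $\alpha\ge1/4$. Suppose the loss is less than $d=P^{-2\alpha-\delta}$ along a sequence $P\to\infty$, for some $\delta>0$. Then $R=C_\infty-d$ is achievable, and $\sqrt P\,(R-C_0)\to\gamma$. Lemma 2 bounds this limit by $\gamma\,\kappa\big(2\alpha/(2\alpha+\delta)\big)$, which is less than $\gamma$ by (5). This contradiction completes the proof. ∎

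### E. Proof of Theorem 4

Here $\gamma=|h|$. By Theorems 2 and 3, only the converse for $\alpha<1/4$ remains. We keep Steps 1–5 of Appendix C, which give $\rho\le4\alpha+o(1)$. Now
$$\operatorname{tr}(BT^{\mathsf T})=h\sum_{t=2}^\ell B_{t,t-1}+o(1).$$
Fix $\delta\in(0,1)$.

**The subdiagonal entries are essentially at most one.** Let $q$ be the conditional density of $y_t$ given $\mathcal Y_{t-1}$. Given $\mathcal Y_{t-1}$, the variable $U_t$ is standard normal and independent of $y_t-U_t$. Hence
$$\mathbf E\big[e^{-\theta U_t}\,\big|\,\mathcal Y_t\big]=e^{\theta^2/2}\,\frac{q(y_t+\theta)}{q(y_t)} .$$
By (12) and Pinsker's inequality, the expected total variation distance between $q$ and $\mathcal N(0,\lambda)$ is $o(1)$. So is the distance between $\mathcal N(0,\lambda)$ and its shift by a fixed $\theta$. The ratio above therefore tends to $1$ in mean.

Use $U_t^2\le2(\cosh\theta U_t-1)/\theta^2$, with $\theta$ so small that $2(e^{\theta^2/2}-1)/\theta^2\le1+\delta$. This gives $\mathbf E\big(\mathbf E[U_t^2|\mathcal Y_t]-1-\delta\big)_+=o(1)$. Since $2|B_{t,t-1}|\le\varsigma_t^2+\mathbf E[U_{t-1}^2|\mathcal Y_{t-1}]$, (13) yields
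$$\mathbf E\big(|B_{t,t-1}|-1-\delta\big)_+=o(1). \tag{20}$$

**At most $k$ of them exceed $\delta$.** On $\mathcal G$, all entries of $B$ have modulus at most $L$. Take the rows $t$ and columns $t-1$ for which $|B_{t,t-1}|>\delta$. Apart from entries of size $\lambda^{-1/2}$, this submatrix is triangular, with diagonal entries exceeding $\delta$ in modulus.

For large $P$, its least singular value therefore exceeds some $\epsilon_1(\ell,L,\delta)>0$. With this $\epsilon_1$ in Step 5, the submatrix has at most $k$ rows.

Combining this with (20), and bounding the contribution of $\mathcal G^c$ as in Step 6, we obtain
$$\frac1\ell\,\mathbf E\sum_t|B_{t,t-1}|\le(1+\delta)\rho+\delta+\frac{c_\ell}{\sqrt L}+o(1).$$
Insert this in (16). Let $P\to\infty$, then $L\to\infty$, then $\ell\to\infty$ and $\delta\to0$. The result is $\limsup\sqrt P\,\big(C(P,\alpha\log P)-C_0\big)\le4\alpha|h|$. ∎
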